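\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{Short proofs for independent set and matching permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $i_k(G)$ for the number of independent sets of size $k$ in a graph $G$. Let $f(m)$ be the least number such that, for every permutation $\pi$ of $\{1,\ldots,m\}$, some graph $G$ with independence number $m$ and at most $f(m)$ vertices satisfies
$$
i_{\pi(1)}(G) \leq i_{\pi(2)}(G) \leq \cdots \leq i_{\pi(m)}(G).
$$
Answering a question of Alavi, Malde, Schwenk and Erd\H{o}s, Ball, Galvin, Hyry and Weingartner proved that $f(m)=m^m$. We give a short proof of their theorem that uses no induction and quotes only the AM--GM inequality. The lower bound comes from one double count, and the upper bound from one telescoping sum.

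The same sum shows that every weak order on $\{1,\ldots,m\}$ is induced by a graph with fewer than $4m^m$ vertices. This improves their bound $m^{m+2}$, and is best possible up to the constant. We also shorten the proof of their bound on the number of matching permutations.
\end{abstract}

\section{Introduction}

Sorting the terms of a sequence of length $m$ into non-decreasing order, and then reading off their indices, produces a permutation of $[m]:=\{1,\ldots,m\}$. Ties can be broken in any way. For example $(3,3,1)$ produces both $312$ and $321$, and a constant sequence produces every permutation.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} studied the permutations that come from counting independent sets. Let $G$ be a finite simple graph with independence number $\alpha(G)=m$, and let $i_k(G)$ count its independent sets of size $k$. Thus $i_0(G)=1$, and $i_1(G)$ is the order of $G$. A permutation $\pi$ of $[m]$ is an {\em independent set permutation} of $G$ if $i_{\pi(1)}(G) \leq \cdots \leq i_{\pi(m)}(G)$. Alavi et al.\ showed that every permutation occurs for some graph, even with strict inequalities (Matchett \cite{Matchett} later gave another proof), and they asked how large the graphs have to be.

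\begin{prob} \label{prob-f}
\cite[Problem 1]{AMSE} Find the least number $f(m)$ such that graphs with independence number $m$ and at most $f(m)$ vertices supply all permutations of $[m]$ as independent set permutations.
\end{prob}

The answer is $f(m)=m^m$. This is the main theorem of Ball, Galvin, Hyry and Weingartner \cite{BGHW}, and our purpose is to prove it more simply.

\begin{thm} \label{thm-main} \cite{BGHW}
Let $m \geq 1$.

\noindent (Part 1) Some graph $G_m$ with $\alpha(G_m)=m$ satisfies
$$
i_1(G_m)=i_2(G_m)=\cdots=i_m(G_m)=m^m.
$$
(Part 2) Every graph $G$ with $\alpha(G)=m$ and $i_m(G)<m^m$ satisfies $i_m(G)<i_{m-1}(G)$.
\end{thm}

The graph $G_m$ has $m^m$ vertices and supplies all permutations at once, so $f(m) \leq m^m$. For the reverse inequality when $m \geq 3$, take a permutation that requires $i_{m-1}(G) \leq i_m(G) \leq i_1(G)$. By Part 2 it requires $i_1(G) \geq m^m$. When $m=2$ the permutation $12$ requires $i_2(G) \geq 4$, and hence at least four vertices. The case $m=1$ is trivial.

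In \cite{BGHW}, Part 2 is deduced from the inequality
\begin{equation} \label{eq-FR}
i_{m-1}(G) \geq m\, i_m(G)^{1-1/m} \qquad (\alpha(G)=m),
\end{equation}
which is quoted as the last link in a chain of inequalities due to Fisher and Ryan \cite{FR}. Besides their combinatorial proof, the chain has analytic proofs that optimize over weightings of the graph. These go back to Khadzhiivanov and to S\'os and Straus \cite{SS}; see Nikiforov \cite{Nikiforov} and Snellman \cite{Snellman} for complete versions and for the history. A further route to (\ref{eq-FR}) uses a theorem of Frohmader \cite{Frohmader} to pass to an $m$-colorable complex, and then the shadow bound of Frankl, F\"uredi and Kalai \cite{FFK}.

We prove (\ref{eq-FR}) directly in $G$, with no induction, optimization or coloring. For each ordered maximum independent set we write $1/i_m(G)$ as a product of $m$ conditional probabilities, and then we add up all the factors in two ways. The pattern of comparing a constant product with a controlled sum is borrowed from Gromov's proof of the isoperimetric inequality by the Knothe map \cite{Gromov}. Exposing a random set one element at a time is familiar from entropy proofs of Loomis--Whitney and Kruskal--Katona type bounds \cite{CY,Galvin}.

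For Part 1, Ball et al.\ follow \cite{AMSE} in taking a join of disjoint unions of cliques, and so do we. They specify the number of pieces of each kind by a triangular system of equations, whose solutions are alternating sums, and the bulk of their argument is an inductive check that these numbers are non-negative. Our new ingredient is to bundle the pieces according to the fixed points of permutations. The number of bundles of each kind is then an explicit product, so there is no system to solve and no sign to check.

The construction also adapts easily to other sequences. A {\em weak order} on $[m]$ is an ordered partition of $[m]$ into non-empty blocks. A sequence $(x_1,\ldots,x_m)$ {\em induces} it if $x_j<x_k$ exactly when the block of $j$ precedes that of $k$. In \cite{BGHW} it is shown that $m^{m+2}$ vertices suffice to induce any weak order from an independent set sequence, and the true order of magnitude is left open. Since at least $m^m$ vertices are needed, the following result determines it.

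\begin{thm} \label{thm-weak}
Every weak order on $[m]$ is induced by $(i_1(G),\ldots,i_m(G))$ for some graph $G$ with $\alpha(G)=m$ and fewer than $4m^m$ vertices.
\end{thm}

\medskip

The remaining result of \cite{BGHW} is about matchings. Let $m_k(G)$ count the matchings of $G$ with $k$ edges. If the largest matching has $n$ edges, then the permutations of $[n]$ produced by sorting $(m_1(G),\ldots,m_n(G))$ are the {\em matching permutations} of $G$. Let $M_n$ be the number of permutations of $[n]$ that arise in this way from some graph.

\begin{thm} \label{thm-matching} \cite{BGHW}
For $n \geq 1$ we have $M_n \leq \binom{n+1}{\lfloor (n+1)/2 \rfloor}=O(2^n/\sqrt{n})$.
\end{thm}

Here we keep the original strategy, but replace its double induction by a comparison of two binomial coefficients.

\medskip

Section \ref{sec-ind} contains the proof of Theorem \ref{thm-main}, followed by that of Theorem \ref{thm-weak}. Matchings are treated in Section \ref{sec-match}, and Section \ref{sec-questions} records two questions.

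\section{Independent set permutations} \label{sec-ind}

We take the lower bound first.

\begin{proof} (Theorem \ref{thm-main}, Part 2)
Write $i_k$ for $i_k(G)$. Let $\mathcal{T}$ be the set of all $m!\,i_m$ orderings $v=(v_1,\ldots,v_m)$ of maximum independent sets of $G$. Let $N(S)$ be the number of maximum independent sets that contain $S$. For $v \in \mathcal{T}$ and $j \in [m]$ put
$$
p_j(v)=\frac{N(\{v_1,\ldots,v_j\})}{N(\{v_1,\ldots,v_{j-1}\})}.
$$
The product $p_1(v)\cdots p_m(v)$ telescopes to $1/N(\emptyset)=1/i_m$, so the AM--GM inequality gives
\begin{equation} \label{eq-row}
\sum_{j=1}^m p_j(v) \geq m\, i_m^{-1/m} \qquad \mbox{for each } v \in \mathcal{T}.
\end{equation}

Now fix $j$, and group together the members of $\mathcal{T}$ that agree outside position $j$. There are at most $(m-1)!\,i_{m-1}$ groups. Within a group the vertices in position $j$ are pairwise adjacent, since two non-adjacent ones would form, with the $m-1$ shared entries, an independent set of size $m+1$. So each maximum independent set containing $\{v_1,\ldots,v_{j-1}\}$ contains at most one of these vertices, which means that $p_j$ sums to at most $1$ over the group. Hence
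\begin{equation} \label{eq-column}
\sum_{v \in \mathcal{T}} p_j(v) \leq (m-1)!\,i_{m-1} \qquad \mbox{for each } j \in [m].
\end{equation}

Summing (\ref{eq-row}) over $v$ and (\ref{eq-column}) over $j$, and dividing by $m!$, we get $m\,i_m^{1-1/m} \leq i_{m-1}$. If $i_m<m^m$ then the left-hand side exceeds $i_m$.
\end{proof}

\medskip

Next comes the construction. Let $aK_q$ be the disjoint union of $a$ cliques of order $q$ (with no vertices if $a=0$). The {\em join} of a family of graphs, written $\oplus$, is their disjoint union together with all edges between different members. A non-empty independent set of a join lies in a single member, so $i_t$ is additive over joins for every $t \geq 1$.

Let $S_k$ be the set of permutations of $[k]$, let $\fix(\sigma)$ be the number of fixed points of $\sigma$, and set
$$
D_{k,q}=\bigoplus_{\sigma \in S_k} \fix(\sigma) K_q.
$$
Thus the member indexed by $\sigma$ has one clique for each fixed point of $\sigma$. To choose an independent set of size $t$ in $D_{k,q}$, we choose $t$ points of $[k]$, a permutation fixing each of them, and a vertex in each of the $t$ corresponding cliques. Therefore
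\begin{equation} \label{eq-D}
i_t(D_{k,q})=\binom{k}{t}(k-t)!\,q^t=k!\,\frac{q^t}{t!} \qquad (1 \leq t \leq k),
\end{equation}
while $i_t(D_{k,q})=0$ for $t>k$.

\begin{proof} (Theorem \ref{thm-main}, Part 1)
Let $G_m$ be the join of one copy of $D_{m,m}$ and, for each $1 \leq k \leq m-1$, of $(m-k-1)m^{m-k-1}$ copies of $D_{k,m}$. Then $\alpha(G_m)=m$, and for $t \in [m]$ we get from (\ref{eq-D}) that
\[
i_t(G_m)=\frac{m^t}{t!}\left(m!+\sum_{k=t}^{m-1}\left(k!\,m^{m-k}-(k+1)!\,m^{m-k-1}\right)\right)
=\frac{m^t}{t!}\cdot t!\,m^{m-t}=m^m. \qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm-main}. As an illustration, $G_4$ is the join of one $D_{4,4}$, four copies of $D_{2,4}$ and $32$ copies of $D_{1,4}$, and its sequence $(i_1,i_2,i_3,i_4)$ is
$$
(96,192,256,256)+4\,(8,16,0,0)+32\,(4,0,0,0)=(256,256,256,256).
$$

\begin{remark}
A join of graphs of the form $aK_m$ is determined by its independent set counts, so $G_m$ is isomorphic to the graph found in \cite{BGHW}. What has changed is its description and verification. The point of (\ref{eq-D}) is that, up to scaling, the sequences of the $D_{k,q}$ are the truncations of the single sequence $(q^t/t!)_{t \geq 1}$. Expanding a sequence in truncations of another is ordinary summation by parts, and has been applied to face vectors by Goodarzi \cite{Goodarzi}.
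\end{remark}

\medskip

To handle weak orders we repeat the calculation with a general target.

\begin{lemma} \label{lem-realize}
Let $q,b_1,\ldots,b_m$ be positive integers such that $q^k$ divides $b_k$ for all $k \in [m]$, and $qb_k \geq (k+1)b_{k+1}$ for all $1 \leq k<m$. Then some graph $G$ with $\alpha(G)=m$ has $i_t(G)=b_t$ for all $t \in [m]$.
\end{lemma}

\begin{proof}
Put $b_{m+1}=0$. For $k \in [m]$ the number $c_k=b_k/q^k-(k+1)b_{k+1}/q^{k+1}$ is a non-negative integer, and $c_m>0$. Let $G$ be the join, over $k \in [m]$, of $c_k$ copies of $D_{k,q}$. Then $\alpha(G)=m$, and by (\ref{eq-D}),
\[
i_t(G)=\frac{q^t}{t!}\sum_{k=t}^m\left(\frac{k!\,b_k}{q^k}-\frac{(k+1)!\,b_{k+1}}{q^{k+1}}\right)=b_t. \qedhere
\]
\end{proof}

\begin{proof} (Theorem \ref{thm-weak})
For $m=1$ take $K_1$. Let $m \geq 2$ and $q=m+1$. Label the blocks of the weak order by consecutive integers in increasing order, so that there are at most $m-1$ gaps, each of length $1$. If $m-1$ and $m$ lie in different blocks, widen one gap between these blocks until their labels differ by exactly $q$. Finally, translate all labels so that the block of $m$ has label $q^2$.

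Let $x_k$ be the label of the block of $k$. Then $(x_1,\ldots,x_m)$ induces the given weak order, and
$$
x_m=q^2, \qquad x_{m-1} \in \{q^2-q,\ q^2,\ q^2+q\}, \qquad |x_j-x_k| \leq q+(m-2)=2q-3
$$
for all $j,k$. In particular every $x_k$ exceeds $q(q-2)$.

We apply Lemma \ref{lem-realize} with $b_k=q^{m-2}x_k$. The divisibility conditions hold because $q$ divides $x_{m-1}$ and $q^2$ divides $x_m$. As for the inequalities, we have $qx_{m-1} \geq q^2(q-1)=mx_m$, and for $k \leq m-2$ we have
$$
(k+1)x_{k+1} \leq (q-2)(x_k+2q) \leq (q-2)x_k+2x_k=qx_k.
$$
So some graph with independence number $m$ and order $b_1$ induces the weak order. Since $2q-3 \leq q^2/3$,
\[
b_1 \leq q^{m-2}(q^2+2q-3) \leq \frac{4}{3}(m+1)^m<\frac{4e}{3}\,m^m<4m^m. \qedhere
\]
\end{proof}

\section{Matching permutations} \label{sec-match}

Theorem \ref{thm-matching} rests on the following inequality, which is proved in \cite{BGHW} by induction on both $n$ and the number of edges.

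\begin{thm} \label{thm-compare} \cite{BGHW}
If $G$ has a matching with $n$ edges and $0 \leq k<\ell<n-k$, then $m_k(G)<m_\ell(G)$.
\end{thm}

\begin{proof}
Fix a matching $M$ with $n$ edges, and classify the matchings of $G$ by their set $F$ of edges outside $M$. Suppose that $|F|=j$, and that $s$ edges of $M$ share no vertex with $F$. Then $s \geq n-2j$, and the class of $F$ contributes $\binom{s}{k-j}$ to $m_k(G)$ and $\binom{s}{\ell-j}$ to $m_\ell(G)$. If $j>k$ the first contribution is zero. If $j \leq k$ it is strictly smaller than the second, because $0 \leq k-j<\ell-j$ and $(k-j)+(\ell-j)<s$. The latter case occurs for $F=\emptyset$, so summing over $F$ gives the result.
\end{proof}

The deduction of Theorem \ref{thm-matching} is that of \cite{BGHW}, and we include it for completeness. It uses Schwenk's theorem \cite{Schwenk}: if the largest matching of $G$ has $n$ edges, then for some $t$,
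$$
m_1(G)<\cdots<m_t(G) \geq m_{t+1}(G)>\cdots>m_n(G).
$$

\begin{proof} (Theorem \ref{thm-matching})
By Schwenk's theorem, each entry of a matching permutation is the smallest or the largest index not yet listed. Recording these alternatives as $U$ and $D$, for all entries but the last, gives a word of length $n-1$ that determines the permutation.

Consider a letter $D$ that is preceded by $u$ letters $U$ and $d$ letters $D$. It lists $n-d$ while the smaller index $u+1$ is still unlisted, so $m_{n-d}(G) \leq m_{u+1}(G)$. Theorem \ref{thm-compare} then forces $d \leq u+1$. Placing $UU$ in front therefore gives a word of length $n+1$ in which no prefix has more $D$'s than $U$'s. By the classical ballot count there are $\binom{n+1}{\lfloor (n+1)/2 \rfloor}$ such words.
\end{proof}

\section{Questions and problems} \label{sec-questions}

Let $W(m)$ be the least number such that every weak order on $[m]$ is induced by a graph with independence number $m$ and at most $W(m)$ vertices. Ball et al.\ ask for its exact value. Theorems \ref{thm-main} and \ref{thm-weak} give $m^m \leq W(m)<4m^m$, and most of the remaining loss comes from our use of cliques of order $m+1$ in place of $m$.

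\begin{question}
Does $W(m)/m^m$ tend to $1$?
\end{question}

Our double count proves only the last of the Fisher--Ryan inequalities, which is all that Theorem \ref{thm-main} needs. It relies on the fact that the vertices extending an independent set of size $m-1$ form a clique, and this can fail for smaller sets.

\begin{question}
Can a similar choice of weights prove the other inequalities of \cite{FR}, namely
$$
\left(i_k(G)\Big/\binom{m}{k}\right)^{1/k} \geq \left(i_{k+1}(G)\Big/\binom{m}{k+1}\right)^{1/(k+1)}
$$
for $\alpha(G)=m$ and $1 \leq k \leq m-2$?
\end{question}

\end{document}
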